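# The partition function on the Boolean cube as the largest Fourier coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f:\{-1,1\}^n\to\mathbb C$ be a polynomial, and let $L(f)$ be the largest sum of the absolute values of the coefficients of the monomials containing a given variable. Barvinok proved that if $|\lambda|\le 0.55/(L(f)\sqrt{\deg f})$, then the average of $e^{\lambda f}$ is non-zero, and that its absolute value is at least $(0.41)^n$ when $f$ has no constant term. We prove this in a few lines, without induction, by showing that the average is the largest Fourier coefficient of $e^{\lambda f}$. The proof removes the factor $\sqrt{\deg f}$, improves both constants, and leads directly to the error bound behind Barvinok's quasi-polynomial algorithm. A variation gives the optimal radius $\pi/(4L(f))$.

## 1. Introduction and main results

**(1.1) Polynomials and their Fourier coefficients.** We write a polynomial $f:\{-1,1\}^n\to\mathbb C$ as
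$$f(x)=\sum_{I\subset\{1,\dots,n\}}\alpha_I\,\mathbf x^I,\qquad\text{where}\quad \mathbf x^I=\prod_{i\in I}x_i,$$
and let
$$\deg f=\max_{I:\ \alpha_I\ne0}|I|,\qquad L(f)=\max_{i=1,\dots,n}\ \sum_{I:\ i\in I}|\alpha_I|.$$
The symbol $\mathbf E$ stands for the average over the cube. We have $\mathbf x^I\mathbf x^J=\mathbf x^{I\Delta J}$, where $\Delta$ is the symmetric difference, and $\mathbf E\,\mathbf x^I=0$ for $I\neq\emptyset$. Thus the $2^n$ monomials form an orthonormal basis, and the coordinates of a function $F$ in this basis are its *Fourier coefficients* $\mathbf E(\mathbf x^JF)$.

The *partition function* $\mathbf E\,e^{\lambda f}$, where $\lambda\in\mathbb C$, is the Fourier coefficient of $e^{\lambda f}$ with $J=\emptyset$. The main theorem of Barvinok [Ba17, Theorem 1.2] states that
$$\mathbf E\,e^{\lambda f}\ne0\qquad\text{whenever}\qquad|\lambda|\le\frac{0.55}{L(f)\sqrt{\deg f}},$$
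and that $|\mathbf E\,e^{\lambda f}|\ge(0.41)^n$ in the same disc if $\alpha_\emptyset=0$. A stronger statement turns out to be easier to prove.

**(1.2) Theorem.** *Suppose that a polynomial $f:\{-1,1\}^n\to\mathbb C$ and a number $\lambda\in\mathbb C$ satisfy $|\lambda|\,L(f)<\ln2$. Then*
$$\left|\mathbf E\left(\mathbf x^Je^{\lambda f}\right)\right|\ \le\ \left|\mathbf E\,e^{\lambda f}\right|\qquad\text{for all}\quad J\subset\{1,\dots,n\}\tag{1.2.1}$$
*and*
$$\left|\mathbf E\,e^{\lambda f}\right|\ \ge\ 2^{-n/2}\left|e^{\lambda\alpha_\emptyset}\right|.\tag{1.2.2}$$
*In particular, $\mathbf E\,e^{\lambda f}\neq0$.*

Since $\ln 2>0.55$, $2^{-1/2}>0.41$ and $\deg f\ge1$ for non-constant $f$, Theorem 1.2 contains both assertions of Barvinok's theorem. The entire proof is in Section 3, which can be read at this point.

Inequality (1.2.1) bounds the logarithmic derivative of the partition function. In Section 2, we use this to obtain the following estimate.

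**(1.3) Theorem.** *Let $f\not\equiv0$ be a polynomial with $\alpha_\emptyset=0$. In the disc $|\lambda|\,L(f)<\ln2$, let $g(\lambda)$ be the branch of $\ln\mathbf E\,e^{\lambda f}$ with $g(0)=0$, and let $T_m$ be its Taylor polynomial of degree $m\geq1$ at $0$. Then*
$$|g(\lambda)-T_m(\lambda)|\ \le\ \frac{2n}{m+1}\left(\frac34\right)^m\qquad\text{for}\quad|\lambda|\le\frac1{2L(f)}.$$

This contains Theorem 1.3 of [Ba17], where the radius is smaller by a factor of $\sqrt{\deg f}$ and the error bound is $50n(m+1)^{-1}(1.1)^{-m}+e^{-n}$.

Changing one line in the proof of Theorem 1.2 gives the best possible constant. We do this in Section 4, which is not needed for the results above.

**(1.4) Theorem.**

1. *Inequalities (1.2.1) and (1.2.2) hold whenever $|\lambda|\,L(f)\le\pi/4$.*
2. *For every $\rho>\pi/4$ there exist $n$ and a polynomial $f:\{-1,1\}^n\to\mathbb C$ with $\deg f\le2$, $L(f)<\rho$ and $\mathbf E\,e^f=0$.*

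For $f=x_1+\dots+x_n$ and $\lambda=\pi\mathbf i/4$, where $\mathbf i^2=-1$, we get $\mathbf E\,e^{\lambda f}=\cos^n(\pi/4)=2^{-n/2}$. So in this range (1.2.2) is also sharp.

**(1.5) Relation to prior work.** The proof in [Ba17] establishes three statements by a simultaneous induction over the faces of the cube. It tracks the angles between partial sums of $e^{\lambda f}$ as the coefficients of $f$ change sign one at a time, and it closes the induction by solving a transcendental equation numerically. That method was refined for degrees 2 and 3 in [BB21] and streamlined for general product spaces in [Ba24]. A related induction for biased measures appears in [Ba26]. The proof below uses no faces, angles, deformation of coefficients or induction.

Whether the factor $\sqrt{\deg f}$ is necessary is left open in [Ba17], and a bound uniform in the degree is asked for in [BB21, Section 1.7]. Theorem 1.2 gives such a bound in terms of $L(f)$. When interactions are measured by their Lipschitz constants instead, a square root is unavoidable [Ba24]. The two facts are consistent, since $L(f)$ can be much larger than the Lipschitz constant of $f$.

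The closest antecedent of our argument is the method of correlation equations in statistical mechanics; see Gallavotti and Miracle-Solé [GM68], and especially Gruber and Merlini [GM73] and Israel [Is76]. Identity (3.1.3) is an equation of this kind, and (4.1.1) is the many-spin form of Callen's identity [Ca63]. We claim no novelty for these identities, or for estimating them by sums of absolute values of Fourier coefficients. As we recall it, $L(f)<\pi/4$ is also the condition under which Holley and Stroock [HS76] prove uniqueness of the Gibbs state. We have not checked the full texts of these older papers, and a zero-free disc independent of the degree may well be implicit in them.

In the usual form of that method, the unknowns are the ratios $\mathbf E(\mathbf x^Je^{\lambda f})/\mathbf E\,e^{\lambda f}$. They are defined only where the partition function is non-zero, so one solves the equations by a Neumann series and then continues analytically. We do not divide by the partition function and do not solve the equations. We only look at the largest unknown, as in the standard proof that a strictly diagonally dominant matrix is invertible [Ta49]. Parseval's identity then gives non-vanishing and the lower bound together.

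The example in Part (2) of Theorem 1.4 is the Curie–Weiss model. The limiting distribution of its zeros is known [Ka22]; we prove directly the little that we need.

## 2. Computing the partition function

**(2.1) Proof of Theorem 1.3.** Let $L=L(f)$. By (1.2.1), for $|\lambda|L<\ln2$ we have
$$|g'(\lambda)|=\left|\sum_{I\neq\emptyset}\alpha_I\,\frac{\mathbf E(\mathbf x^Ie^{\lambda f})}{\mathbf E\,e^{\lambda f}}\right|\ \le\ \sum_{I\neq\emptyset}|\alpha_I|\ \le\ nL.$$
Write $g(\lambda)=\sum_{k\ge1}b_k\lambda^k$. Since $2/3<\ln2$, Cauchy's estimate for $g'$ on the circle $|\lambda|=2/(3L)$ gives $k|b_k|\le nL\,(3L/2)^{k-1}$. Hence for $|\lambda|\le1/(2L)$,
$$|g(\lambda)-T_m(\lambda)|\ \le\ \sum_{k=m+1}^\infty\frac n{2k}\left(\frac34\right)^{k-1}\ \le\ \frac{2n}{m+1}\left(\frac34\right)^m.\qquad\square$$

**(2.2) The algorithm.** For completeness, we recall how $T_m$ is computed in [Ba17]. Suppose that $f$ has $N\ge2$ monomials, and let $a_k=\mathbf E f^k/k!$. The moment $\mathbf E f^k$ is the sum of $\alpha_{I_1}\cdots\alpha_{I_k}$ over those of the $N^k$ sequences of monomials for which $I_1\Delta\cdots\Delta I_k=\emptyset$. Differentiating $e^{g(\lambda)}=\sum_k a_k\lambda^k$, we get
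$$ka_k=\sum_{j=1}^kj\,b_j\,a_{k-j},\qquad a_0=1.$$
This determines $b_1,\dots,b_m$ one after another, in $nN^{O(m)}$ operations in total. By Theorem 1.3, some $m=O(\ln n-\ln\epsilon)$ suffices for $e^{T_m(\lambda)}$ to approximate $\mathbf E\,e^{\lambda f}$ within relative error $0<\epsilon\le 1/2$, for all $|\lambda|\le1/(2L(f))$.

## 3. Proof of Theorem 1.2

**(3.1) The largest coefficient.** Replacing $f$ by $\lambda f$, we may assume that $\lambda=1$ and $L=L(f)<\ln2$. Let
$$c_J=\mathbf E\left(\mathbf x^Je^f\right)\qquad\text{and}\qquad M=\max_{J\subset\{1,\dots,n\}}|c_J|.$$
By Parseval's identity and Jensen's inequality,
$$2^nM^2\ \ge\ \sum_J|c_J|^2\ =\ \mathbf E\,e^{2\operatorname{Re}f}\ \ge\ e^{2\operatorname{Re}\alpha_\emptyset}\ >\ 0.\tag{3.1.1}$$
It suffices to show that $|c_J|<M$ for every $J\ne\emptyset$. Indeed, then $M=|c_\emptyset|=|\mathbf E\,e^f|$, which is (1.2.1), and (3.1.1) gives (1.2.2).

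Given $J\ne\emptyset$, pick $i\in J$ and let $h=\sum_{I:\ i\in I}\alpha_I\mathbf x^I$. Multiplying out $h^k$, we get
$$\left|\mathbf E\left(\mathbf x^Jh^ke^f\right)\right|=\Bigl|\sum_{I_1,\dots,I_k\ni i}\alpha_{I_1}\cdots\alpha_{I_k}\,c_{J\Delta I_1\Delta\cdots\Delta I_k}\Bigr|\ \le\ L^kM.\tag{3.1.2}$$
The polynomial $f-h$ does not depend on $x_i$, while $\mathbf x^J$ changes sign with $x_i$. Therefore,
$$0=\mathbf E\left(\mathbf x^Je^{f-h}\right)=c_J+\sum_{k=1}^\infty\frac{(-1)^k}{k!}\,\mathbf E\left(\mathbf x^Jh^ke^f\right).\tag{3.1.3}$$
By (3.1.2) and (3.1.3), we have $|c_J|\le(e^L-1)M<M$. $\qquad\square$

## 4. Proof of Theorem 1.4

**(4.1) Proof of Part (1).** Both sides of (1.2.1) and (1.2.2) are continuous in $\lambda$, so it is enough to treat $|\lambda|L(f)<\pi/4$. As before, we take $\lambda=1$ and $L=L(f)<\pi/4$. We keep the notation of Section 3 and note that (3.1.1) and (3.1.2) hold for any value of $L$. Again we must show that $|c_J|<M$ for $J\neq\emptyset$.

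Since $|h|\le L<\pi/2$ on the cube, $\cosh h$ does not vanish. Changing the sign of $x_i$ changes $h$ to $-h$, so the function
$$(1-\tanh h)\,e^f=\frac{e^{f-h}}{\cosh h}$$
does not depend on $x_i$. In place of (3.1.3), we obtain
$$c_J=\mathbf E\left(\mathbf x^J(\tanh h)\,e^f\right).\tag{4.1.1}$$
Write $\tanh z=\sum_{k\geq1}t_kz^k$ for $|z|<\pi/2$. The Taylor coefficients of $\tan z$ are non-negative, because $\tan'=1+\tan^2$. Since $\tanh z=-\mathbf i\tan(\mathbf iz)$, they are equal to $|t_k|$. By (3.1.2) and (4.1.1),
$$|c_J|\ \le\ M\sum_{k\ge1}|t_k|L^k=M\tan L<M.\qquad\square$$

**(4.2) Proof of Part (2).** Let $r=\rho-1/2>0$. For $z\in\mathbb C$ with $|z|<r$, consider
$$f=\frac{s^2}{4n}+zs,\qquad\text{where}\quad s=x_1+\dots+x_n,$$
and let $Z_n(z)=\mathbf E\,e^f$. We have $\deg f\le2$ and $L(f)=\frac{n-1}{2n}+|z|<\rho$. Suppose that $Z_n(z)\ne0$ for all $n$ and all $|z|<r$. We will show that $\rho\le\pi/4$.

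Let $p_n=n^{-1}\ln Z_n$, with the branch that is real at $0$. The functions $p_n$ are even and are real on the real axis. They satisfy $0\le p_n(0)\le1/4$ and $\operatorname{Re}p_n\le1/4+r$, so by the Borel–Carathéodory inequality they are uniformly bounded on every smaller disc. By Montel's theorem, a subsequence converges to a holomorphic function $p$ on $|z|<r$, which is even and has real Taylor coefficients.

For real $z$, the Gaussian integral $e^{s^2/4n}=\sqrt{n/\pi}\int_{\mathbb R} e^{-ny^2+ys}\,dy$ gives
$$Z_n(z)=\sqrt{\frac n\pi}\int_{\mathbb R}e^{-n(u-z)^2}\cosh^nu\ du.$$
Hence, by Laplace's method,
$$p(z)=\max_{u\in\mathbb R}\ \left(\ln\cosh u-(u-z)^2\right)\qquad\text{for}\quad -r<z<r.$$
The function being maximized is strictly concave, and its maximum point $u=u(z)$ solves $z=u-\frac12\tanh u$. Thus $u(z)$ is smooth, $u(0)=0$, $u'(0)=2$ and $p'(z)=2(u(z)-z)$.

The formula $u(z)=z+p'(z)/2$ now extends $u$ to an odd holomorphic function on $|z|<r$ with real Taylor coefficients. By the identity theorem,
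$$2(u-z)\cosh u=\sinh u$$
throughout the disc. For $0\le t<r$ we can write $u(\mathbf it)=\mathbf iv(t)$ with $v(t)$ real, and then
$$2(v-t)\cos v=\sin v.$$
This equation shows that $\cos v$ never vanishes and that $v$ vanishes only at $t=0$. Since $v(0)=0$ and $v'(0)=2$, we conclude that $0<v(t)<\pi/2$ for $0<t<r$. On $(0,\pi/2)$ the function $v-\frac12\tan v$ attains its maximum at $v=\pi/4$, so
$$t=v-\frac12\tan v\ \le\ \frac\pi4-\frac12\qquad\text{for all}\quad0<t<r.$$
Hence $\rho=r+1/2\le\pi/4$, a contradiction. $\qquad\square$

## References

[Ba17] A. Barvinok, *Computing the partition function of a polynomial on the Boolean cube*, in: A Journey Through Discrete Mathematics, Springer, 2017; arXiv preprint, March 2015.

[Ba24] A. Barvinok, *On the zeros of partition functions with multi-spin interactions*, arXiv:2406.04179 (2024).

[Ba26] A. Barvinok, *On the dependence of the zero-free region of a partition function on the external field*, arXiv:2608.03687 (2026).

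[BB21] A. Barvinok and N. Barvinok, *More on zeros and approximation of the Ising partition function*, Forum Math. Sigma **9** (2021); arXiv:2005.11232.

[Ca63] H. B. Callen, *A note on Green functions and the Ising model*, Phys. Lett. **4** (1963), 161.

[GM68] G. Gallavotti and S. Miracle-Solé, *Correlation functions of a lattice system*, Comm. Math. Phys. **7** (1968), 274–288.

[GM73] C. Gruber and D. Merlini, Physica **67** (1973), 308–322.

[HS76] R. A. Holley and D. W. Stroock, *Applications of the stochastic Ising model to the Gibbs states*, Comm. Math. Phys. **48** (1976), 249–265.

[Is76] R. B. Israel, *High-temperature analyticity in classical lattice systems*, Comm. Math. Phys. **50** (1976), 245–257.

[Ka22] Z. Kabluchko, *Lee–Yang zeroes of the Curie–Weiss ferromagnet, unitary Hermite polynomials, and the backward heat flow*, arXiv preprint (2022).

[Ta49] O. Taussky, *A recurring theorem on determinants*, Amer. Math. Monthly **56** (1949), 672–676.
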